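\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\title{A short route to the Veech relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a minimal flow with an invariant probability measure, Auslander, Greschonig and Nagar deduced from a theorem of McMahon that the Veech relation is fiberwise dense in the regionally proximal relation, and that the two coincide if the phase space is metric.
We give a short self-contained proof, which establishes McMahon's theorem at the same time.
It rests on one almost periodic function, defined by an infimum.
The part of the argument which needs no measure also shows, without Ellis' joint continuity theorem, that a minimal flow is equicontinuous if all its points are almost automorphic.
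\end{abstract}
\maketitle

In this note $(X,T)$ is a flow, that is, a continuous left action of an arbitrary topological group $T$ on a compact Hausdorff space $X$.
An \emph{entourage} is a neighborhood of the diagonal $\Delta$ in $X\times X$, and for a relation $R$ on $X$ we write $R(x)=\{y:(x,y)\in R\}$.
The flow is \emph{equicontinuous} if every entourage contains a $T$-invariant one, and \emph{minimal} if all orbits are dense.
In a minimal flow the translates of a non-empty open set cover $X$.
Finitely many of them suffice, so such a set has positive measure for every invariant Borel probability measure.

The \emph{equicontinuous structure relation} $S_{eq}$ is the least closed invariant equivalence relation on $X$ whose quotient flow is equicontinuous.
A bounded function $f:X\to\mathbb R$ is \emph{almost periodic} if the functions $a\mapsto f(ta)$, $t\in T$, form an equicontinuous family.
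In that case $d(a,b)=\sup_t|f(ta)-f(tb)|$ is a continuous invariant pseudometric, and $T$ acts by isometries on the quotient of $X$ by the relation $\{d=0\}$.
Therefore
\begin{equation}\label{eq:ap}
f(tx)=f(ty)\quad\text{for all }(x,y)\in S_{eq}\text{ and }t\in T.
\end{equation}

\begin{defi}[cf. \cite{Ve2}, \cite{AGN}]
A pair $(x,y)$ belongs to the \emph{regionally proximal relation} $RP$ if $(x_i,y_i)\to(x,y)$ and $t_i(x_i,y_i)\to(z,z)$ for suitable nets and some $z\in X$.
It belongs to the \emph{Veech relation} $V$ if $t_ix\to z$ and $t_i^{-1}z\to y$ for some net $\{t_i\}\subset T$ and some $z\in X$.
\end{defi}

The relation $RP$ is the intersection of the sets $\overline{T\alpha}$ over all entourages $\alpha$.
Hence it is closed and invariant, and by compactness it equals $\Delta$ exactly when the flow is equicontinuous.
Moreover,
\begin{equation}\label{eq:easy}
V\subset RP\subset S_{eq}.
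\end{equation}
For the first inclusion take $(x_i,y_i)=(x,t_i^{-1}z)$.
The second holds because the quotient map onto $X/S_{eq}$ preserves regional proximality.

Veech \cite{Ve2} used harmonic analysis to show that $V=S_{eq}$ for minimal metric flows of Abelian groups.
For a minimal flow with an invariant measure, McMahon \cite{McM} (see also \cite{Au}, Chapter 9) proved that $RP=S_{eq}$, and that the net $\{x_i\}$ in the definition of $RP$ can be taken constant.
Starting from these two results, Auslander, Greschonig and Nagar obtained the following theorem (\cite{AGN}, Theorem 13; we use the numbering of the arXiv version).
Dai's extension to semiflows \cite{Da2} is likewise based on McMahon's method.
Recently Blahodatna, Detmold, Glasscock and Le \cite{BDGL} proved McMahon's two statements without measures, by means of cube spaces and ultrafilters, for commutative acting semigroups.
None of these results will be used below.

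\begin{theorem}\label{th:main}
Let $(X,T)$ be a minimal flow with an invariant Borel probability measure $\mu$.
Then
\begin{equation*}
\overline{V(x)}=RP(x)=S_{eq}(x)\quad\text{for every }x\in X.
\end{equation*}
If $X$ is metrizable, or merely first countable, then $V=RP=S_{eq}$.
\end{theorem}

Let us say that an open set $U$ is \emph{linked to} $x$ if for every non-empty open set $W$ there is a $t\in T$ with $tx\in W$ and $tU\cap W\neq\emptyset$.

\begin{lemma}\label{lem:measure}
Under the hypotheses of Theorem \ref{th:main}, if $(x,y)\in S_{eq}$, then every open neighborhood $U$ of $y$ is linked to $x$.
\end{lemma}

\begin{proof}
For a non-empty open set $G$ define the open set
\begin{equation*}
G^*=\bigcup\{tU: t\in T,\ tx\in G\}.
\end{equation*}
It increases with $G$, and $(sG)^*=sG^*$ for $s\in T$.
Given a non-empty open set $W$, we have to show that $W$ meets $W^*$.
Put
\begin{equation*}
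f(a)=\inf\{\mu(W\cap G^*): G\text{ open},\ a\in G\}\qquad(a\in X).
\end{equation*}

We claim that $f$ is almost periodic.
Let $\varepsilon>0$, and choose a non-empty open set $G_0$ for which $\mu(G_0^*)$ is within $\varepsilon$ of the infimum of $\mu(G^*)$ over all non-empty open $G$.
Every translate $H$ of $G_0$ has the same property, and so $\mu(H^*\setminus G^*)\leq\varepsilon$ for all non-empty open $G\subset H$.
For $a\in H$ the infimum defining $f(a)$ can be restricted to such sets $G$, whence
\begin{equation*}
\mu(W\cap H^*)-\varepsilon\leq f(a)\leq\mu(W\cap H^*).
\end{equation*}
Thus $f$ varies by at most $\varepsilon$ on each translate of $G_0$, and the same is then true of every function $a\mapsto f(ta)$.
These translates form an open cover of $X$, and the claim follows.

Choose $s\in T$ with $sy\in W$.
Since $sU\subset G^*$ whenever $sx\in G$, we obtain from \eqref{eq:ap} that
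\begin{equation*}
\mu(W\cap W^*)\geq f(sy)=f(sx)\geq\mu(W\cap sU).
\end{equation*}
The last number is positive, because the open set $W\cap sU$ contains $sy$.
\end{proof}

\begin{lemma}\label{lem:rec}
In any flow, if the open sets $U_1\supset U_2\supset\cdots$ are linked to $x$, then $V(x)$ meets $\bigcap_n\overline{U_n}$.
\end{lemma}

\begin{proof}
Put $W_0=X$, and successively choose $t_n\in T$ such that $t_nx\in W_{n-1}$ and $W_n=W_{n-1}\cap t_nU_n$ is non-empty.
Then $t_n^{-1}t_mx\in U_n$ whenever $m>n$.
Along a subnet $t_mx$ converges to a point $z$, and hence $t_n^{-1}z\in\overline{U_n}$ for every $n$.
Along a further subnet $t_m^{-1}z$ converges too, and its limit lies in $V(x)$ and in every $\overline{U_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(x,y)\in S_{eq}$.
The two lemmas, with $U_n=U$ for all $n$, show that $V(x)$ meets the closure of each open neighborhood $U$ of $y$.
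As $X$ is regular, $y\in\overline{V(x)}$.
If $y$ has a countable neighborhood base, we take for $\{U_n\}$ a decreasing open one and get $y\in V(x)$.
Both assertions now follow from \eqref{eq:easy}, since $RP(x)$ is closed.
\end{proof}

\begin{remarks*}
The idea of detecting $S_{eq}$ through the measure of unions of translates of $U$ is McMahon's.
He considers the sections $N(a)$ of a closed invariant set $N\subset X\times X$.
From their upper semicontinuity and the regularity of $\mu$ he derives that $\mu(N(a))$ is constant, and then that $\mu(N(a)\triangle N(b))$ is a continuous invariant pseudometric.
Finally, equality of two sections up to a null set is turned into a topological inclusion.
In Lemma \ref{lem:measure} these steps are replaced by the choice of $G_0$.
No semicontinuity is involved, and $\mu$ need be neither regular nor countably additive.

The device of nearly minimizing the size of a product set, so that passing to a subset hardly changes it, is borrowed from Sanders' work on approximate groups \cite{Sa}; see also \cite{MW}.

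The linking property is the one which \cite{AGN} extracts from McMahon's theorem, and Lemma \ref{lem:rec} is a reduced form of the nested construction given there.
That construction shrinks the closure of the open set at every step and runs separately for each member of a family of pseudometrics.
As the proof above shows, neither is necessary.
\end{remarks*}

We turn to almost automorphy, where no invariant measure is assumed.

\begin{defi}[cf. \cite{Ve1}]
A point $x$ is \emph{almost automorphic} if $V(x)=\{x\}$.
By compactness this says that $t_ix\to z$ always implies $t_i^{-1}z\to x$.
The flow is \emph{distal} if $t_ix\to z$ and $t_iy\to z$ together imply $x=y$.
\end{defi}

The next statement is a known form of Veech's structure theorem (\cite{Ve1}; cf. also \cite{Da1}, \cite{DLY}).
It follows quickly from Lemma \ref{lem:rec}, by an argument in the spirit of \cite{Ve1}.

\begin{proposition}\label{prop:aa}
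If $x$ is an almost automorphic point of a minimal flow, then $RP(x)=\{x\}$.
\end{proposition}

\begin{proof}
For a non-empty open set $W$ the relation $\alpha_W=\bigcup_{t\in T}(tW\times tW)$ is an open, symmetric and invariant entourage.
Let $C$ be a closed neighborhood of $x$.
The closure of $X\setminus C$ misses $V(x)=\{x\}$, so by Lemma \ref{lem:rec} the set $X\setminus C$ is not linked to $x$.
This means precisely that $\alpha_W(x)\subset C$ for some $W$.
Translating $W$ does not change $\alpha_W$, so we may assume $x\in W$.
The same reasoning, applied to a closed neighborhood of $x$ inside $W$, gives an open, symmetric and invariant entourage $\beta$ with $\beta(x)\subset W$.

Let $y\in RP(x)$ and let $U$ be an open neighborhood of $y$.
Since $(x,y)\in\overline\beta$, the open set $\beta\cap(\beta(x)\times U)$ is non-empty.
By minimality it contains a pair $(sx,b)$ with $s\in T$.
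Applying $s^{-1}$ to the pairs $(sx,x),(sx,b)\in\beta$, we find that $s^{-1}x$ and $s^{-1}b$ belong to $\beta(x)\subset W$.
Hence $b\in\alpha_W(x)\subset C$, and $U$ meets $C$.
As $U$ was arbitrary, $y\in C$, and as $C$ was arbitrary, $y=x$.
\end{proof}

This yields the other principal result of \cite{AGN} (Theorem 7 there), whose direct implication was proved by showing that the enveloping semigroup is a topological group.
For the converse we use, as does \cite{AGN}, the classical fact that in a distal flow every point lies in a minimal set (\cite{Au}, Chapter 5).

\begin{theorem}\label{th:aa}
All points of a flow are almost automorphic if and only if the flow is distal and equicontinuous on each of its minimal sets.
\end{theorem}

\begin{proof}
Let all points be almost automorphic.
If $t_ix\to z$ and $t_iy\to z$, then $t_i^{-1}z$ tends to both $x$ and $y$, so the flow is distal.
By Proposition \ref{prop:aa} each minimal subflow has $RP=\Delta$ and is therefore equicontinuous.

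Conversely, each $x$ lies in an equicontinuous minimal subflow.
The set $V(x)$ is the same in this subflow as in $X$, and it equals $\{x\}$ by \eqref{eq:easy}.
\end{proof}

The following consequence is obtained in \cite{AGN} with the help of the invariant measure supplied by Furstenberg's structure theorem.
We keep the reduction made there, but Proposition \ref{prop:aa} makes the measure unnecessary.

\begin{cor}
A minimal distal flow with an almost automorphic point $z$ is equicontinuous.
\end{cor}

\begin{proof}
Given $(x,y)\in RP$, choose a net with $t_ix\to z$ along which $t_iy$ converges.
Since $RP$ is closed and invariant, the limit lies in $RP(z)=\{z\}$.
Distality gives $x=y$, so $RP=\Delta$.
\end{proof}

Finally, Lemma \ref{lem:measure} also recovers the description of $S_{eq}$ by Veech's second relation (\cite{Ve2}; \cite{AGN}, Theorem 16).

\begin{defi}
The relation $D$ consists of the pairs $(x,y)$ for which some nets $\{a_i\},\{b_i\}\subset T$ satisfy $a_ix\to x$, $b_ix\to x$ and $b_i^{-1}a_ix\to y$.
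\end{defi}

\begin{cor}
Under the hypotheses of Theorem \ref{th:main} we have $D=S_{eq}$.
\end{cor}

\begin{proof}
The pairs $(x,b_i^{-1}a_ix)$ and the elements $b_i$ show that $D\subset RP\subset S_{eq}$.
Now let $(x,y)\in S_{eq}$, and let $W$ and $U$ be open neighborhoods of $x$ and $y$ respectively.
Lemma \ref{lem:measure} provides $b\in T$ with $bx\in W$ and $W\cap bU\neq\emptyset$, and minimality provides $a\in T$ with $ax\in W\cap bU$.
Thus $ax,bx\in W$ and $b^{-1}ax\in U$.
Letting $W$ and $U$ shrink, we obtain $(x,y)\in D$.
\end{proof}

\end{document}
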